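\documentclass[11pt,letterpaper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\E}{\mathbb{E}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\cH}{\mathcal{H}}

\title{Triangle-free Subgraphs of Random Hypergraphs without Containers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nie, Spiro and Verstra\"ete determined, up to a factor $n^{o(1)}$, the largest number of edges in a subgraph of the random triple system $G^3_{n,p}$ with no loose triangle. Their proof relies on balanced supersaturation and hypergraph containers. We give a short proof from first principles. A tripartite triple system with no loose triangle is determined by its shadow graph, and a single application of Markov's inequality turns this fact into the upper bound
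\[ 5p^{\frac13}n^2 \]
with high probability whenever $pn^3\to\infty$. This also removes the logarithmic factor from the earlier bound. The lower bound comes from deleting edges inside one fixed blow-up of the Ruzsa--Szemer\'edi construction.
\end{abstract}

\section{Introduction}

Given $r$-uniform hypergraphs ({\em $r$-graphs}) $G$ and $F$, let $\ex(G,F)$ be the largest number of edges in a subgraph of $G$ with no copy of $F$. A complete host $G$ gives the classical Tur\'an problem. For a random host, theorems of Conlon and Gowers~\cite{CG} and Schacht~\cite{Sch} describe $\ex(G,F)$ when $F$ is not $r$-partite. Much less is known for $r$-partite $F$, where upper bounds are usually obtained from the container method of Balogh, Morris and Samotij~\cite{BMS} and Saxton and Thomason~\cite{ST}. This paper shows that for the loose triangle in triple systems, a direct count is enough.

\subsection{Triangle-free subgraphs of hypergraphs}

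The {\em loose triangle} $T^r$ is obtained from a graph triangle by adding $r-2$ new vertices to each edge, with different edges receiving disjoint sets. We call the three original vertices its {\em corners}. Frankl and F\"uredi~\cite{FF} showed that for $r\ge3$ and large $n$, the largest $T^r$-free $r$-graph on $n$ vertices is a star, consisting of all $r$-sets through one vertex.

The lower bounds for other hosts come from a classical construction based on Behrend's spheres~\cite{B}. We state it in terms of {\em homomorphisms}, that is, maps of vertices which send every edge onto an edge, and we include its proof.

\begin{thm}[Ruzsa and Szemer\'edi~\cite{RS}; Erd\H{o}s, Frankl and R\"odl~\cite{EFR}]\label{T-RS}
For each $r\ge3$ there is $c_r>0$ such that for every integer $t\ge r$ there is an $r$-graph $R$ on $[t]$ with at least $t^2\ee^{-c_r\sqrt{\log t}}$ edges for which every homomorphism from $T^r$ to $R$ sends all three edges to the same edge.
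\end{thm}

Nie, Spiro and Verstra\"ete~\cite{NSV} used this construction in two theorems. The first, \cite[Theorem 1.2]{NSV}, applies to an arbitrary host.

\begin{thm}[Nie, Spiro and Verstra\"ete~\cite{NSV}]\label{T-Det}
Fix $r\ge3$. Every $r$-graph $G$ of maximum degree $\Delta$ satisfies
\[ \ex(G,T^r)\ge \Delta^{-\frac{r-2}{r-1}-o(1)}e(G), \]
where $o(1)\to0$ as $\Delta\to\infty$.
\end{thm}

This already has a one-paragraph proof from Theorem~\ref{T-RS}. We record it for completeness and claim nothing new about it. Our subject is their second theorem, which concerns random hosts.

\subsection{Triangle-free subgraphs of random hypergraphs}

Let $G^3_{n,p}$ be the $3$-graph on $[n]$ in which each triple is present independently with probability $p$. We write a.a.s.\ for ``with probability tending to $1$ as $n\to\infty$''. Our main result is an elementary proof of \cite[Theorem 1.5]{NSV}, in the following slightly stronger form.

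\begin{thm}\label{T-Main}
There is an absolute constant $c>0$ such that if $p=p(n)\le1$ and $pn^3\to\infty$, then a.a.s.
\[
\min\Bigl\{(1-o(1))p\binom n3,\ p^{\frac13}n^2\ee^{-c\sqrt{\log n}}\Bigr\}\le \ex(G^3_{n,p},T^3)\le\min\Bigl\{(1+o(1))p\binom n3,\ 5p^{\frac13}n^2\Bigr\}.
\]
\end{thm}

In~\cite{NSV} the constant $5$ is replaced by $n^{o(1)}$ in general, and by $(\log n)^{O(1)}$ when $n^{-3/2+\delta}\le p\le n^{-\delta}$ for a fixed $\delta>0$. Theorem~\ref{T-Main} contains both statements. The proof in~\cite{NSV} applies the container lemma repeatedly, using a balanced supersaturation theorem of Balogh, Narayanan and Skokan~\cite{BNS} at each step. The later and more general treatments of Nie~\cite{Nie} and of Nie and Spiro~\cite{NS} also use balanced supersaturation and containers, and also lose a power of $\log n$.

\medskip

We instead encode a hypergraph by its {\em shadow}, the graph of pairs that lie in an edge. The closest earlier work is that of Balogh and Li~\cite{BL}, who observed that a hypergraph of girth at least four is determined by its shadow, and of Spiro and Verstra\"ete~\cite{SV}. The latter used this idea and a first moment argument to bound subgraphs of girth at least four in random hypergraphs, and extended the encoding to hypergraphs with no Berge cycle of a given length. These results forbid all Berge triangles. When only $T^3$ is forbidden, the shadow no longer determines the edges, and it may have far more triangles than the hypergraph has edges, as a star shows. The point of our proof is that this obstacle disappears in a tripartite subgraph, and passing to one costs only a constant factor.

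For the lower bound we keep the two ingredients of~\cite{NSV}, namely Theorem~\ref{T-RS} and deletion. Working inside a fixed blow-up makes their random homomorphism, their martingale and their separate argument for $p$ near $n^{-3/2}$ unnecessary.

\subsection{Counting triangle-free hypergraphs}

The number of $T^3$-free $3$-graphs on $[n]$ was shown to be $2^{\Theta(n^2)}$ in~\cite{BNS}, and Balogh, Garcia and Methuku~\cite{BGM} recently sharpened this to $2^{\binom n2+o(n^2)}$. Let $N_3(n,m)$ count those with exactly $m$ edges. The upper bound in~\cite{NSV} is deduced from the estimate $N_3(n,m)\le(n^2/m)^{3m+o(m)}$, proved there for $n^{3/2+o(1)}\le m\le n^{2-o(1)}$. We do not need this estimate, but our method gives it for all $m=o(n^2)$.

\begin{thm}\label{T-Count}
For all integers $n$ and $m$ with $n\ge1$ and $1\le m\le n^2$,
\[ N_3(n,m)\le\Bigl(\frac{15n^2}{m}\Bigr)^{3m}. \]
\end{thm}

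The upper bounds are proved in Section~\ref{S-Shadows}, which can be read on its own. Logarithms are natural throughout.

\section{Proofs of Theorems~\ref{T-RS} and~\ref{T-Det}}

Both arguments in this section are known. The first is the construction of~\cite{B,EFR,RS}, written in coordinates.

\begin{proof}[Proof of Theorem~\ref{T-RS}]
For bounded $t$ a single edge works if $c_r$ is large, so assume $t$ is large. Put $d=\lceil\sqrt{\log t}\,\rceil$ and $q=\lfloor (t/r)^{1/d}/r\rfloor$. The squared length of a vector in $[q]^d$ takes at most $dq^2$ values, so some sphere contains a set $A\subseteq[q]^d$ of size at least $q^{d-2}/d$. Let $R$ have vertex set $\{0,\dots,r-1\}\times[rq]^d$, padded with isolated vertices to size $t$. For each $u\in[q]^d$ and $a\in A$, give $R$ the edge
\[ \{(i,u+ia):0\le i\le r-1\}, \]
and call $a$ its {\em slope}. Since $q^d\ge t/(r(2r)^d)$ and $q\le \ee^{\sqrt{\log t}}$, we have $e(R)\ge q^{2d-2}/d\ge t^2\ee^{-c_r\sqrt{\log t}}$ for a suitable $c_r$.

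Consider a homomorphism from $T^r$ to $R$. Any two corners share an edge, so the images of the corners have distinct first coordinates $i<j<k$. The slopes of the three image edges, suitably labelled $a_1,a_2,a_3$, therefore satisfy
\[ (j-i)a_1+(k-j)a_2=(k-i)a_3. \]
If $a_1\ne a_2$, then $a_3$ lies strictly between them, which is impossible on a sphere. So $a_1=a_2=a_3$. Intersecting edges of equal slope coincide, and the result follows.
\end{proof}

The next proof is the random homomorphism argument of~\cite{NSV}, which builds on Foucaud, Krivelevich and Perarnau~\cite{FKP}. We finish with a union bound, as in~\cite{SV}.

\begin{proof}[Proof of Theorem~\ref{T-Det}]
Take $R$ from Theorem~\ref{T-RS} with $t=\lceil r(2r\Delta)^{1/(r-1)}\rceil$, and choose $\chi:V(G)\to[t]$ uniformly at random. Keep an edge $e$ of $G$ if $\chi(e)\in E(R)$ and no edge $f$ of $G$ with $|e\cap f|=1$ has $\chi(f)=\chi(e)$. By Theorem~\ref{T-RS}, the kept edges contain no $T^r$. The event $\chi(e)\in E(R)$ has probability $r!\,e(R)/t^r$. Given the values of $\chi$ on $e$, each of the at most $r\Delta$ edges $f$ has $\chi(f)=\chi(e)$ with probability at most $(r/t)^{r-1}\le1/(2r\Delta)$. So $e$ is kept with probability at least
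\[ \frac{r!\,e(R)}{2t^r}\ge t^{2-r}\ee^{-c_r\sqrt{\log t}}=\Delta^{-\frac{r-2}{r-1}-o(1)}, \]
and linearity of expectation completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{T-Main}: Lower Bound}

We apply the standard deletion argument inside a fixed $3$-graph with few loose triangles.

\begin{lem}\label{L-Delete}
Let $B=B(n)$ be a $3$-graph on $[n]$ with $p\,e(B)\to\infty$ and with $o(p^{-2}e(B))$ copies of $T^3$. Then a.a.s.\ $\ex(G^3_{n,p},T^3)\ge(1-o(1))p\,e(B)$.
\end{lem}

\begin{proof}
By Chebyshev's inequality, $B\cap G^3_{n,p}$ a.a.s.\ has $(1+o(1))p\,e(B)$ edges. It has $o(p\,e(B))$ copies of $T^3$ in expectation, and hence a.a.s.\ by Markov's inequality. Remove one edge from each copy.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T-Main}: Lower Bound]
By splitting into two subsequences, we may assume that one of the following cases holds for all $n$.

If $p\le n^{-3/2}/\log n$, let $B$ be the complete $3$-graph. It has at most $n^6=o(p^{-2}n^3)$ copies of $T^3$, so Lemma~\ref{L-Delete} gives the bound $(1-o(1))p\binom n3$.

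If $p>n^{-3/2}/\log n$, put
\[ s=\lceil p^{-2/3}/\log n\rceil \qquad\text{and}\qquad t=\lfloor n/s\rfloor. \]
Then $s=o(n)$, so $t\ge3$ and $st\ge n/2$ for large $n$. Take $R$ from Theorem~\ref{T-RS} with $r=3$, and fix disjoint sets $V_1,\dots,V_t\subseteq[n]$ of size $s$. For each edge $ijk$ of $R$, form the complete tripartite $3$-graph on $V_i,V_j,V_k$, and let $B$ be the union of these {\em blocks}. Thus $e(B)=s^3e(R)$.

Sending $V_i$ to $i$ maps edges of $B$ onto edges of $R$, so by Theorem~\ref{T-RS} each copy of $T^3$ in $B$ lies in one block. Such a copy is specified by choosing one corner and one other vertex in each of the three parts. The number of copies in $B$ is therefore
\[ s^3(s-1)^3e(R)=(s-1)^3e(B)\le\frac{p^{-2}e(B)}{(\log n)^3}. \]
Moreover,
\[ p\,e(B)\ge ps\,(st)^2\,\ee^{-c_3\sqrt{\log t}}\ge\frac{p^{1/3}n^2\,\ee^{-c_3\sqrt{\log n}}}{4\log n}\to\infty. \]
Lemma~\ref{L-Delete} now gives the bound $p^{1/3}n^2\ee^{-c\sqrt{\log n}}$ with $c=c_3+1$.
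\end{proof}

\section{Shadows}\label{S-Shadows}

A $3$-graph is {\em tripartite} if its vertices can be coloured with three colours so that every edge receives all three. A uniformly random colouring does this for a given edge with probability $2/9$. Hence, as noted by Erd\H{o}s and Kleitman~\cite{EK}, every $3$-graph with $m$ edges has a tripartite subgraph with at least $2m/9$ edges.

Let $\cH$ be the family of tripartite $T^3$-free $3$-graphs on $[n]$, and write $\partial H$ for the shadow of $H$. The following observation replaces both supersaturation and containers. It is in the spirit of Gilmore's criterion for conformal hypergraphs; see Berge~\cite[Chapter 1]{Berge}.

\begin{lem}\label{L-Shadow}
The edges of any $H\in\cH$ are exactly the triangles of $\partial H$. In particular, distinct members of $\cH$ have distinct shadows.
\end{lem}

\begin{proof}
Every edge of $H$ spans a triangle of $\partial H$. Conversely, suppose $xyz$ is a triangle of $\partial H$ but not an edge of $H$. Then $H$ has edges
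\[ x'yz,\qquad xy'z,\qquad xyz' \]
with $x'\ne x$, $y'\ne y$ and $z'\ne z$. In a colouring witnessing that $H$ is tripartite, $x,y,z$ have different colours, and $x',y',z'$ have the colours of $x,y,z$ respectively. So all six vertices are distinct, and these edges form a $T^3$, a contradiction.
\end{proof}

\begin{cor}\label{C-Weight}
For $0<p\le1$, we have $\sum_{H\in\cH}p^{e(H)}\le\exp(p^{1/3}n^2/2)$.
\end{cor}

\begin{proof}
Since $e(\partial H)\le3e(H)$ and $p\le1$, we have $p^{e(H)}\le p^{e(\partial H)/3}$. By Lemma~\ref{L-Shadow}, summing over all graphs $F$ on $[n]$ gives
\[ \sum_{H\in\cH}p^{e(H)}\le\sum_F p^{e(F)/3}=(1+p^{1/3})^{\binom n2}\le\exp(p^{1/3}n^2/2).\qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T-Main}: Upper Bound]
By Chebyshev's inequality, $G^3_{n,p}$ a.a.s.\ has $(1+o(1))p\binom n3$ edges, which gives the first term of the minimum.

For the second, put $k=p^{1/3}n^2$ and let $Z$ be the number of members of $\cH$ contained in $G^3_{n,p}$. Corollary~\ref{C-Weight} says that $\E[Z]\le\ee^{k/2}$. If $\ex(G^3_{n,p},T^3)\ge5k$, then $G^3_{n,p}$ contains a member of $\cH$ with at least $\frac29\cdot5k\ge k$ edges. Every subset of these edges also forms a member of $\cH$, so $Z\ge2^k$. By Markov's inequality,
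\begin{equation}\label{E-Tail}
\Pr\bigl[\ex(G^3_{n,p},T^3)\ge5k\bigr]\le2^{-k}\ee^{k/2}\le\ee^{-k/6}.
\end{equation}
This tends to $0$, since $k=n(pn^3)^{1/3}\to\infty$.
\end{proof}

To count all $T^3$-free $3$-graphs, we remove tripartite pieces one at a time.

\begin{proof}[Proof of Theorem~\ref{T-Count}]
We use induction on $m$. Put $a=\lceil2m/9\rceil$ and $b=m-a$, so that $0\le b<m$. A $T^3$-free $3$-graph with $m$ edges is the union of a member of $\cH$ with $a$ edges and a $T^3$-free $3$-graph with $b$ edges. By Corollary~\ref{C-Weight} with $p=(a/n^2)^3$, the number of choices for the former is at most
\[ \Bigl(\frac{n^2}{a}\Bigr)^{3a}\ee^{a/2}\le\Bigl(\frac{9\,\ee^{1/6}n^2}{2m}\Bigr)^{3a}. \]
The number of choices for the latter is at most $\ee^{3a}(15n^2/m)^{3b}$. This is trivial if $b=0$, and otherwise follows from the induction hypothesis and $(m/b)^b=(1+a/b)^b\le\ee^a$. Multiplying the two bounds and using $\frac92\ee^{7/6}<15$ gives the result.
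\end{proof}

\section{Concluding Remarks}

\begin{itemize}
\item The tail bound~\eqref{E-Tail} holds for every $n$ and every $0<p\le1$. The star at $p=1$ shows that the constant $5$ cannot be replaced by one smaller than $1/2$.

\item The two bounds in Theorem~\ref{T-Main} still differ by a factor of up to $\ee^{O(\sqrt{\log n})}$. The main loss in the lower bound comes from the density of the construction in Theorem~\ref{T-RS}.

\item The encoding does not extend directly to $r\ge4$. A star then contains $2^{\Omega(n^{r-1})}$ different $r$-partite $T^r$-free $r$-graphs, which is more than the number of graphs on $[n]$. The random Tur\'an problem for these $r$ was solved up to a factor $n^{o(1)}$ by Nie~\cite{Nie} using containers, and it would be interesting to have a proof by counting shadows.
\end{itemize}

\end{document}
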